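# A short proof of the Cantero–Moral–Velázquez theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantero, Moral and Velázquez found the characteristic polynomial and the eigenspaces of every truncation of the five-diagonal matrix attached to orthogonal polynomials on the unit circle. We prove their full theorem, for all quasi-definite functionals, directly from the Szegő recurrence. The eigenvector equation holds modulo the orthogonal polynomial, and two entries of the proposed eigenvector have no common zero. One multiplication by the adjugate matrix then finishes the proof. The argument needs no inner product, change of basis or induction, and it does not split into cases.

## 1. The theorem

Let $\mathcal L$ be a hermitian linear functional on $\mathbb C[z,z^{-1}]$ with $\mathcal L[1]=1$, and put $(f,g)=\mathcal L[f(z)\bar g(1/z)]$. Assume that $\mathcal L$ is *quasi-definite*: there are pairwise orthogonal monic polynomials $\Phi_k$ of every degree $k\ge0$, with $(\Phi_k,\Phi_k)\ne0$. Positivity is not assumed. Put

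$$
\kappa_k=|(\Phi_k,\Phi_k)|^{-1/2},\qquad \varphi_k=\kappa_k\Phi_k,\qquad \varphi_k^*(z)=z^k\bar\varphi_k(1/z).
$$

Thus $\varphi_0=\varphi_0^*=1$ and $\varphi_k^*(0)=\kappa_k\neq0$. For $k\ge1$ put

$$
a_k=\Phi_k(0),\qquad \rho_k=\bigl|1-|a_k|^2\bigr|^{1/2},\qquad \hat\rho_k=\operatorname{sgn}(1-|a_k|^2)\,\rho_k .
$$

The only result about orthogonal polynomials that we use is the classical Szegő recurrence [6, 11]. It says that $\rho_k\neq0$ and

$$
\rho_k\varphi_k=z\varphi_{k-1}+a_k\varphi_{k-1}^*,\qquad
\rho_k\varphi_k^*=\varphi_{k-1}^*+\bar a_k\,z\varphi_{k-1}. \tag{1}
$$

Its standard proof is recalled in the Appendix.

Number rows, columns and vector entries from $0$. The five-diagonal matrix $F$ of [4, Definition 3.1] has row $0$ equal to $(-a_1,\rho_1,0,0,\dots)$. For even $k\ge2$, its rows $k-1$ and $k$ vanish outside columns $k-2,\dots,k+1$, where they equal

$$
\begin{pmatrix}
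-\hat\rho_{k-1}a_k&-\bar a_{k-1}a_k&-\rho_ka_{k+1}&\rho_k\rho_{k+1}\\
\hat\rho_{k-1}\hat\rho_k&\bar a_{k-1}\hat\rho_k&-\bar a_ka_{k+1}&\bar a_k\rho_{k+1}
\end{pmatrix}
=\underbrace{\begin{pmatrix}-a_k&\rho_k\\ \hat\rho_k&\bar a_k\end{pmatrix}}_{\Theta_k}
\begin{pmatrix}\hat\rho_{k-1}&\bar a_{k-1}&0&0\\0&0&-a_{k+1}&\rho_{k+1}\end{pmatrix}.
$$

With $\Theta_k$ defined by this formula for all $k\ge1$, the definition therefore reads

$$
F=LM,\qquad L=1\oplus\Theta_2\oplus\Theta_4\oplus\cdots,\qquad M=\Theta_1\oplus\Theta_3\oplus\cdots .
$$

The block $\Theta_k$ occupies positions $k-1$ and $k$. Write $F_n,L_n,M_n$ for the leading $n\times n$ submatrices.

**Theorem** ([4, Theorem 3.1]). *Let $n\ge1$ and $m=\lfloor (n-1)/2\rfloor$. Put $\chi_{2j}=z^{-j}\varphi_{2j}^*$ and $\chi_{2j+1}=z^{-j}\varphi_{2j+1}$, and let $X$ be the polynomial vector*

$$
X(z)=z^m\bigl(\chi_0(z),\dots,\chi_{n-1}(z)\bigr)^T .
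$$

*Then:*

(i) *$\det(zI-F_n)=\Phi_n(z)$.*

(ii) *Every eigenvalue of $F_n$ has geometric multiplicity one.*

(iii) *For every eigenvalue $\lambda$ of $F_n$, the vector $X(\lambda)$ is a corresponding eigenvector.*

Multiple eigenvalues and the eigenvalue $0$ are allowed.

## 2. Earlier proofs and what is new

The factorization $F=LM$ predates [4]. In the orthogonal and unitary settings it is due to Ammar, Gragg and Reichel [1], Bunse-Gerstner and Elsner [3], and Watkins [12]. See [10] for the history.

**The original proof** [4] first computes $(zI-F_n)X$. For (i), it applies Cramer's rule in two different ways, according to the parity of $n$, and then uses induction on $n$. For (ii), it solves the eigenvector equations entry by entry. This is done separately for $\lambda\ne0$ and $\lambda=0$, each time with a further split by parity.

**The simplest proof I know in the literature** is Simon's [10, Proposition 3.1]. It is written for positive definite functionals. It proves (i) and, implicitly, (ii). Starting from (1), it has four steps.

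- (a) Construct two orthonormal bases of Laurent polynomials and express them through $\varphi_k$ and $\varphi_k^*$ [10, §2].
- (b) Use (1), block by block, to identify the five-diagonal matrix with multiplication by $z$ [10, Theorem 2.1].
- (c) Show that the truncation is unitarily equivalent to the compression of multiplication by $z$ to the polynomials of degree less than $n$.
- (d) Construct a Jordan basis of that compression from the zeros of $\Phi_n$.

One can replace (d) by the theory of companion matrices, and adapt the projections to an indefinite form. Steps (a)–(c) then remain, and (iii) still has to be deduced.

**Other routes** go through determinant recurrences or Hessenberg matrices. Part (i) can be checked by expanding the determinants, as noted in [7, §1]. The papers [2, 9] develop a "twist transformation" relating five-diagonal and Hessenberg matrices. They obtain recurrences for the principal minors in a larger class of matrices, and [9] also gives eigenvectors.

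**What is new here is the proof.** It keeps only the block computation (b), carried out modulo $\Phi_n$. Steps (a), (c) and (d) are replaced by a look at two entries of $X$ and one use of the identity $\operatorname{adj}(A)A=(\det A)I$. This gives (i), (ii) and (iii) together, in the quasi-definite case. We never need to know that the $\chi_k$ are orthogonal, or even that they are linearly independent. No minor is evaluated and no linear system is solved.

The individual ingredients are known. The form (2) of the recurrence is standard; see, for example, [5]. Identity (3) is the starting point in [4], and we prove it from scratch. The adjugate argument is the usual reasoning with coprime fractions in linear systems theory [8]. To my knowledge, it has not previously been used to obtain the whole theorem from (3).

## 3. The proof

**Step 1: $F_nX\equiv zX$ modulo $\Phi_n$.** Congruences are taken entrywise in $\mathbb C[z]$.

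Solve the first equation of (1) for $z\varphi_{k-1}$ and substitute in the second. Since $\rho_k\hat\rho_k=1-|a_k|^2$, this gives

$$
\Theta_k\begin{pmatrix}\varphi_{k-1}^*\\ \varphi_k\end{pmatrix}
=\begin{pmatrix}z\varphi_{k-1}\\ \varphi_k^*\end{pmatrix}. \tag{2}
$$

Truncation to size $n$ cuts only the block $\Theta_n$. One of the two factors $L,M$ is therefore not cut, so $F_n=L_nM_n$. What remains of $\Theta_n$ is the entry $-a_n$, and it still obeys the top row of (2) modulo $\Phi_n$:

$$
-a_n\varphi_{n-1}^*\equiv z\varphi_{n-1}. \tag{2$'$}
$$

Consider the following three vectors, each stopped after $n$ entries. The middle line defines $Y$.

$$
\begin{array}{rcllllll}
X&=&z^m\,(\ \varphi_0^*,&\varphi_1,&z^{-1}\varphi_2^*,&z^{-1}\varphi_3,&z^{-2}\varphi_4^*,&z^{-2}\varphi_5,\ \dots)^T,\\[2pt]
Y&=&z^m\,(\ z\varphi_0,&\varphi_1^*,&\varphi_2,&z^{-1}\varphi_3^*,&z^{-1}\varphi_4,&z^{-2}\varphi_5^*,\ \dots)^T,\\[2pt]
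zX&=&z^m\,(\ z\varphi_0,&z\varphi_1,&\varphi_2^*,&\varphi_3,&z^{-1}\varphi_4^*,&z^{-1}\varphi_5,\ \dots)^T.
\end{array}
$$

Multiply (2), or (2′) for the cut block, by $z^{m-j}$. For $k=2j+1$, this says that the block $\Theta_k$ of $M_n$ takes its entries in the first line to those in the second. For $k=2j+2$, it says that the block $\Theta_k$ of $L_n$ takes its entries in the second line to those in the third. The initial block $1$ of $L_n$ does so too. No negative powers occur, because $k\le n$ implies $j\le m$.

Hence $M_nX\equiv Y$ and $L_nY\equiv zX$. So there is a polynomial vector $B$ with

$$
(zI-F_n)\,X=\Phi_n\,B. \tag{3}
$$

**Step 2: $X(\lambda)\neq0$ for every $\lambda\in\mathbb C$.** Entry $0$ of $X$ is $z^m$, which can vanish only at $0$. Entry $2m$ is $\varphi_{2m}^*$, which does not vanish at $0$.

**Step 3: multiply by the adjugate.** Put $d=\det(zI-F_n)$ and $R=\operatorname{adj}(zI-F_n)$. Multiplying (3) by $R$ gives

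$$
\frac{d}{\Phi_n}\,X=RB .
$$

The right side is polynomial and $X$ vanishes nowhere, so $d/\Phi_n$ has no poles. As $d$ and $\Phi_n$ are monic of degree $n$, they are equal. This is (i).

Now $X=RB$, so $R(\lambda)\ne0$ for every $\lambda$. Thus $\lambda I-F_n$ has a nonzero minor of order $n-1$, and its kernel has dimension at most one. This is (ii).

If $\lambda$ is an eigenvalue, then $\Phi_n(\lambda)=0$ by (i). By (3), the nonzero vector $X(\lambda)$ lies in that kernel. This is (iii). ∎

## 4. Two by-products

Neither remark is needed for the theorem.

**Jordan chains.** Let $\lambda$ be a zero of $\Phi_n$ of multiplicity $r$, and write $X=\sum_j v_j(z-\lambda)^j$. Comparing coefficients in (3) gives

$$
(F_n-\lambda I)v_0=0,\qquad (F_n-\lambda I)v_j=v_{j-1}\quad(1\le j<r).
$$

Since $v_0\ne0$, the first $r$ Taylor coefficients of $X$ form a full Jordan chain at $\lambda$.

**General parameters.** Section 3 never uses that $\bar a_k$ is the conjugate of $a_k$. Take arbitrary complex $a_k,b_k$ and $\rho_k\ne0$. Write $b_k$ in place of $\bar a_k$, put $\hat\rho_k=(1-a_kb_k)/\rho_k$, and define $\varphi_k,\varphi_k^*$ by (1), starting from $\varphi_0=\varphi_0^*=1$.

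By (1), both polynomials have degree at most $k$. The coefficient of $z^k$ in $\varphi_k$ and the value $\varphi_k^*(0)$ both equal $(\rho_1\cdots\rho_k)^{-1}$. So the proof applies word for word, with $\Phi_n=\rho_1\cdots\rho_n\varphi_n$.

This covers the para-orthogonal case $|a_n|=1$, where we may take $\rho_n=1$ because $F_n$ contains neither $\rho_n$ nor $\hat\rho_n$. With $b_k=0$ and $\rho_k=1$, it covers Fiedler's five-diagonal companion matrix of $z^n+a_1z^{n-1}+\dots+a_n$. A common treatment of these five-diagonal families, by other means, is given in [2].

## Appendix: the Szegő recurrence

We recall the classical proof of (1), to show that it needs no positivity.

The form $(\cdot,\cdot)$ is hermitian and satisfies $(zf,zg)=(f,g)$. Put $h_k=(\Phi_k,\Phi_k)$ and $\Phi_k^*=z^k\bar\Phi_k(1/z)$. Since $(\Phi_k^*,z^j)=(z^{k-j},\Phi_k)$, the polynomial $\Phi_k^*$ is orthogonal to $z,\dots,z^k$, and $(\Phi_k^*,1)=h_k$.

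The polynomial $\Phi_k-z\Phi_{k-1}-a_k\Phi_{k-1}^*$ has the form $zq$ with $\deg q\le k-2$. Each of its three terms is orthogonal to $z,\dots,z^{k-1}$. So $q$ is orthogonal to $\Phi_0,\dots,\Phi_{k-2}$, which forces $q=0$. This identity and its reversal are

$$
\Phi_k=z\Phi_{k-1}+a_k\Phi_{k-1}^*,\qquad \Phi_k^*=\Phi_{k-1}^*+\bar a_k\,z\Phi_{k-1}.
$$

Pairing both with $1$ gives $(z\Phi_{k-1},1)=-a_kh_{k-1}$ and then $h_k=(1-|a_k|^2)h_{k-1}$. Hence $\rho_k\ne0$ and $\kappa_{k-1}=\rho_k\kappa_k$. Multiplying the two identities by $\kappa_{k-1}$ gives (1).

## References

1. G. S. Ammar, W. B. Gragg and L. Reichel, *On the eigenproblem for orthogonal matrices*, Proc. 25th IEEE Conference on Decision and Control (Athens, 1986), 1963–1966.
2. T. Bella, V. Olshevsky and P. Zhlobich, *A quasiseparable approach to five-diagonal CMV and Fiedler matrices*, Linear Algebra Appl. 434 (2011), 957–976.
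3. A. Bunse-Gerstner and L. Elsner, *Schur parameter pencils for the solution of the unitary eigenproblem*, Linear Algebra Appl. 154–156 (1991), 741–778.
4. M. J. Cantero, L. Moral and L. Velázquez, *Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle*, Linear Algebra Appl. 362 (2003), 29–56.
5. R. Cruz-Barroso and S. Delvaux, *Orthogonal Laurent polynomials on the unit circle and snake-shaped matrix factorizations*, arXiv:0712.2738.
6. Ya. L. Geronimus, *Orthogonal Polynomials*, Consultants Bureau, New York, 1961.
7. L. Golinskii and M. Kudryavtsev, *An inverse spectral theory for finite CMV matrices*, arXiv:0705.4353.
8. T. Kailath, *Linear Systems*, Prentice-Hall, 1980.
9. V. Olshevsky, G. Strang and P. Zhlobich, *Green's matrices*, Linear Algebra Appl. 432 (2010), 218–241.
10. B. Simon, *CMV matrices: Five years after*, J. Comput. Appl. Math. 208 (2007), 120–154; arXiv:math/0603093.
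11. G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS Colloquium Publications 23, 1975.
12. D. S. Watkins, *Some perspectives on the eigenvalue problem*, SIAM Review 35 (1993), 430–471.
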